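\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}_{q,t}}
\newcommand{\Bx}{\mathbb{B}_{q,t}^{\mathrm{ext}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{The Double Dyck Path Algebra as a Stable-Limit of DAHAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

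\begin{abstract}
Bechtloff Weising constructed a functor $\fL_\bullet$ from compatible sequences of modules over the positive double affine Hecke algebras (DAHA) to modules over the Carlsson-Gorsky-Mellit algebra $\B$. We show that $\B$ is itself a stable-limit of subalgebras of partially symmetrized DAHAs. This gives a PBW basis of $\B$ and proves that its polynomial representation is faithful, which answers a question of Gonz\'alez-Gorsky-Simental. We then show that $\fL_\bullet$ restricts to an equivalence onto an explicit category of $\B$ modules containing the free modules, and we determine which modules are cokernels of morphisms of compatible sequences. Lastly, we give conditions under which $\fL_\bullet(C)$ is a calibrated $\Bx$ module, and we prove Bechtloff Weising's conjecture that all Murnaghan-type representations are calibrated.
\end{abstract}

\tableofcontents

\section{Introduction}

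Carlsson-Gorsky-Mellit \cite{CGM} defined the algebra $\B$ to describe operators on the equivariant $K$-theory of parabolic flag Hilbert schemes. It is a relative of the double Dyck path algebra of Carlsson-Mellit \cite{CM}. Ion-Wu \cite{IW22} recovered its polynomial representation from the polynomial representations of the positive DAHAs $\sD_n^+$. Building on their work, Bechtloff Weising \cite{BW} attached a graded $\B$ module
$$\fL_\bullet(C)=\bigoplus_{k\geq0}\varprojlim_n X_1\cdots X_k\epsilon_kV^{(n)}$$
to every \textit{compatible sequence} $C=(V^{(n)},\Pi^{(n)})$ of $\sD_n^+$ modules. The main theorem of \cite{BW} states that $\fL_\bullet$ is a functor. The principal examples are the \textit{Murnaghan-type} modules $\fL_\bullet(\Ind(C_\lambda))$, indexed by partitions. It is conjectured in \cite{BW} that these extend to \textit{calibrated} modules over the algebra $\Bx$ of Gonz\'alez-Gorsky-Simental \cite{GGS23}, and that paper asks for conditions on a general $C$ with the same consequence. In this paper we strengthen the main theorem of \cite{BW} and settle both problems.

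First, we will carry out the limit on the algebra itself. For each $n$ there is a homomorphism
$$\Phi_n:\B\rightarrow\bigoplus_{0\leq k,l\leq n}\epsilon_l\sD_n^+\epsilon_k .$$
We prove (Theorem \ref{structure}) that its kernel is generated by the idempotents $\one_m$ with $m>n$, and that $\B$ is the stable-limit of the images. In particular $\sD_n^+$ is a subquotient of $\B$, and $\B$ has an explicit PBW basis. It follows (Theorem \ref{faithful}) that $\fL_\bullet(C)$ is a faithful module under mild hypotheses, which hold for the polynomial representation. Gonz\'alez-Gorsky-Simental \cite{GGS25} proved faithfulness for the corner $\one_0\B\one_0$, by identifying it with half of the elliptic Hall algebra, and left the case of $\B$ open.

Next we ask which modules and morphisms the functor produces. On all compatible sequences it cannot be an equivalence, since it kills some of them. We show (Theorem \ref{main}) that it is fully faithful on sequences induced from \textit{smooth} modules over the infinite rank affine Hecke algebra, and we identify the essential image of this restriction. It contains the free $\B$ modules and $\fL_\bullet(\Ind(C))$ for every pre-compatible $C$. As a result, a graded $\B$ module $M$ is the cokernel of some $\fL_\bullet(\phi)$ if and only if $\one_kM$ vanishes in degrees less than $k$ for all $k$. Every finitely generated graded module satisfies this after a shift of grading.

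Lastly, we construct $\Delta$-operators. We show (Proposition \ref{delta}) that $\fL_\bullet(\Ind(C))$ is a $\Bx$ module for every pre-compatible $C$, while (Proposition \ref{counter}) some compatible sequences admit no extended action at all. We give a criterion for $\fL_\bullet(C)$ to be calibrated (Theorem \ref{criterion}) and deduce the conjecture for every $\lambda$ (Theorem \ref{murnaghan}). Previously the extended action was known for $\lambda=\emptyset$ \cite{GGS23,BWdelta}, and $\Delta$-operators were known on $\fL_0(\Ind(C_\lambda))$ \cite{BWmurn}.

Several ideas come from earlier work. The formulas defining $\Phi_n$ are those of \cite{BW}. The model for Theorem \ref{structure} is the Schiffmann-Vasserot description of the elliptic Hall algebra as a limit of spherical DAHAs \cite{SV}. The closest analogue is due to Ion-Wu \cite{IW25}, who proved a PBW theorem and faithfulness for a different algebra, the stable-limit DAHA. Normal ordering of paths goes back to \cite{CM}, and our filtration has the shape of Brundan's triangular bases \cite{Br}. Saturated modules are Hecke analogues of those of Sam-Snowden \cite{SS}. Our $\Delta$-operators are renormalized power sums of Cherednik elements, as in \cite{SV,BWmurn,BWdelta}. A skein-theoretic approach to Dyck path algebras appears in \cite{No}; we have not compared our basis with that work.

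Two questions remain open here. We determine the image of $\fL_\bullet$ on all compatible sequences only up to cokernels, and we do not treat faithfulness for the double $\mathbb{DB}_{q,t}$ of \cite{GGS25}.

\section{Notation and Conventions}

The ground field is $\K=\mathbb{Q}(q,t)$. Gradings are by $\mathbb{Z}_{\geq0}$, morphisms preserve degree, and $V(d)$ is the degree $d$ part of $V$. A \textbf{\textit{stable-limit}} is an inverse limit formed in each degree separately. We abbreviate $X_{[k]}:=X_1\cdots X_k$.

\subsection{Positive Double Affine Hecke Algebras}

\begin{defn}
The DAHA $\sD_n$ has generators $T_1,\ldots,T_{n-1}$, commuting generators $X_1^{\pm1},\ldots,X_n^{\pm1}$, and commuting generators $Y_1^{\pm1},\ldots,Y_n^{\pm1}$. The $T_i$ satisfy the braid relations and $(T_i-1)(T_i+q)=0$, each $T_i$ commutes with $X_j$ and $Y_j$ for $j\neq i,i+1$, and
$$X_{i+1}=qT_i^{-1}X_iT_i^{-1},\quad Y_{i+1}=q^{-1}T_iY_iT_i,\quad Y_1T_1X_1=X_2Y_1T_1,\quad Y_1X_{[n]}=tX_{[n]}Y_1.$$
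The \textbf{\textit{positive DAHA}} $\sD_n^+$ is the subalgebra generated by the $T_i,X_i,Y_i$, graded by the degree in $X$. We put $\sD_0^+=\K$. The $T_i$ generate $\sH_n$, and the $T_i,Y_i$ generate $\sA_n$.
\end{defn}

Set $\pi:=q^{-n}Y_1T_1\cdots T_{n-1}$ and $\tp:=X_1T_1^{-1}\cdots T_{n-1}^{-1}$. We will use the following standard facts \cite{Ch}.
\begin{itemize}
\item[(D1)] The monomials $X^\alpha Y^\beta T_w$ with $\alpha,\beta\in\mathbb{Z}_{\geq0}^n$ and $w\in\fS_n$ are a basis of $\sD_n^+$. This holds over $\mathbb{Q}[q^{\pm1},t^{\pm1}]$, and the specialization at $q=t=1$ is $\mathbb{Q}[X,Y]\rtimes\fS_n$.
\item[(D2)] We have $\tp T_i=T_{i+1}\tp$ for $i\leq n-2$ and $\tp^2T_{n-1}=T_1\tp^2$. For $i<n$ we have $\pi X_i=X_{i+1}\pi$ and $\tp Y_i=Y_{i+1}\tp$. Also $\pi X_n=tX_1\pi$ and $Y_1\tp=t\tp Y_n$.
\item[(D3)] The Ore localization of $\sD_n$ at the nonzero polynomials in $X$ is $\K(X)\rtimes\widehat{\fS}_n$. Here the extended affine symmetric group $\widehat{\fS}_n=\langle s_i,\pi^{\pm1}\rangle$ acts faithfully on $\K(X)$, and $T_i-1=\frac{qX_i-X_{i+1}}{X_i-X_{i+1}}(s_i-1)$.
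\end{itemize}
The same operators define the polynomial representation $V_\pol^{(n)}=\K[X_1,\ldots,X_n]$.

Let $\epsilon_k$ be the idempotent of the character $T_i\mapsto1$ of $\langle T_{k+1},\ldots,T_{n-1}\rangle$, and let $\epsilon'_r$ be that of $\langle T_1,\ldots,T_{r-1}\rangle$. For $1\leq k\leq n$ put
$$\Sigma_k:=1+qT_k^{-1}+\cdots+q^{n-k}T_{n-1}^{-1}\cdots T_k^{-1},\qquad \rho_k:=q^{k-1}X_1T_1^{-1}\cdots T_{k-1}^{-1}=T_1\cdots T_{k-1}X_k,$$
and put $\Sigma_{n+1}:=0$. Then
\begin{equation}\label{sigma}
(q-1)\Sigma_k\epsilon_k=(q^{n-k+1}-1)\epsilon_{k-1},\qquad \Sigma_k=1+q\Sigma_{k+1}T_k^{-1},
\end{equation}
where the last term is absent if $k=n$. We will also use
\begin{equation}\label{move}
T_{j-1}^{-1}\cdots T_i^{-1}X_i=q^{i-j}X_jT_{j-1}\cdots T_i\qquad(i\leq j).
\end{equation}

Let $\sigma_k:=T_{w_0}$ for the longest element $w_0\in\fS_k$. The reversed Cherednik elements are
$$\theta_i:=q^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}\pi T_{n-1}\cdots T_i=q^{-1}\sigma_n^{-1}Y_{n+1-i}\sigma_n .$$
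They commute and satisfy $\theta_{i+1}=qT_i^{-1}\theta_iT_i^{-1}$ and $T_i\theta_j=\theta_jT_i$ for $j\neq i,i+1$. With the Hecke relations this is a presentation of $\sA_n$. We embed $\sA_n$ in $\sA_{n+1}$ by $T_i\mapsto T_i$ and $\theta_i\mapsto\theta_i$, and write $\sA_\infty$ for the union.

\subsection{The $\B$ Algebra}

\begin{defn}\cite{CGM}
The algebra $\B$ is generated by orthogonal idempotents $\one_k$ for $k\geq0$, arrows $d_+:k\to k+1$ and $d_-:k+1\to k$, and loops $T_1,\ldots,T_{k-1},z_1,\ldots,z_k$ at each vertex $k$. The loops satisfy the relations of the elements $T_i,Y_i$ of $\sA_k$. With $\varphi:=\frac{1}{q-1}[d_+,d_-]$, the other relations on paths starting at $k$ are
\begin{gather}
d_+T_i=T_{i+1}d_+,\qquad d_+z_i=z_{i+1}d_+,\qquad T_1d_+^2=d_+^2,\label{Bplus}\\
d_-T_i=T_id_-\ \ (i\leq k-2),\qquad d_-z_i=z_id_-\ \ (i\leq k-1),\qquad d_-^2T_{k-1}=d_-^2,\label{Bminus}\\
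q\varphi d_-=d_-\varphi T_{k-1}\ \ (k\geq2),\qquad T_1\varphi d_+=qd_+\varphi\ \ (k\geq1),\label{Bphi}\\
z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k\ \ (k\geq1).\label{Bz}
\end{gather}
The arrow $d_+$ has degree $1$ and the other generators have degree $0$. Modules are assumed to satisfy $M=\bigoplus_kM_k$, where $M_k:=\one_kM$.
\end{defn}

At the vertex $k\geq1$ put $y_1:=q^{1-k}\varphi T_{k-1}\cdots T_1$ and $y_{i+1}:=qT_i^{-1}y_iT_i^{-1}$. By \cite[Lemma 5.5]{CM} the $y_i$ commute, and $T_iy_j=y_jT_i$ for $j\neq i,i+1$. Hence the algebra generated by $\varphi$ and the $T_i$ is spanned by the elements $y^\alpha T_w$.

\begin{defn}\cite{GGS23}
The algebra $\Bx$ is obtained by adjoining commuting loops $\Delta_{p_m}$, $m\geq1$, which commute with $T_i,z_i,d_-$ and satisfy $[\Delta_{p_m},d_+]=z_1^md_+$. A $\Bx$ module $M$ is \textbf{\textit{calibrated}} if each $M_k$ is a direct sum of one-dimensional joint eigenspaces for $z_1,\ldots,z_k$ and the $\Delta_{p_m}$, and all eigenvalues of the $z_i$ are nonzero.
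\end{defn}

\subsection{Compatible Sequences}

\begin{defn}\cite{BW}
A \textbf{\textit{compatible sequence}} $C$ consists of graded $\sD_n^+$ modules $V^{(n)}$, $n\geq n_0$, and maps $\Pi^{(n)}:V^{(n+1)}\to V^{(n)}$ which commute with $X_1,\ldots,X_n$ and $\sA_n$ and satisfy $\Pi^{(n)}X_{n+1}=0$. A morphism is a family of module maps commuting with the $\Pi^{(n)}$. We call this category $\mathfrak{C}$.

A \textbf{\textit{pre-compatible sequence}} $C$ consists of graded $\sA_n$ modules $U^{(n)}$ and $\sA_n$ module maps $\kappa^{(n)}:U^{(n+1)}\to U^{(n)}$. The sequence $\Ind(C)$ has terms $\sD_n^+\otimes_{\sA_n}U^{(n)}=\K[X_1,\ldots,X_n]\otimes U^{(n)}$, and its maps set $X_{n+1}=0$ and apply $\kappa^{(n)}$. It is compatible by \cite[Proposition 4.2]{BW}.
\end{defn}

The condition $\Pi^{(n)}\pi^{(n+1)}T_n=\pi^{(n)}\Pi^{(n)}$ of \cite{BW} says that $\Pi^{(n)}$ commutes with $\theta_1$, so these definitions agree with the original ones. We allow $n_0=0$. The stable-limits $\widetilde V:=\varprojlim V^{(n)}$ and $\widetilde U:=\varprojlim U^{(n)}$ are $\sA_\infty$ modules. A graded $\sA_\infty$ module $U$ defines a constant pre-compatible sequence, and we write $\Ind(U)$ for the induced sequence.

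For a $\sD_n^+$ module $V$ put $L_k(V):=X_{[k]}\epsilon_kV$ for $k\leq n$ and $L_k(V):=0$ for $k>n$. Then $\fL_k(C):=\varprojlim L_k(V^{(n)})$. For the sequence $C_\pol$ of polynomial representations, $\fL_\bullet(C_\pol)$ is the polynomial representation of $\B$ (\cite{IW22} and \cite[Example 1]{BW}).

\section{$\B$ as a Stable-Limit}

\subsection{Homomorphisms From $\B$ to DAHA}

We regard $\mathscr{M}_n:=\bigoplus_{0\leq k,l\leq n}\epsilon_l\sD_n^+\epsilon_k$ as an algebra of matrices. The next statement extends \cite[Proposition 3.4]{BW} from a subalgebra of $\B$ to all of $\B$.

\begin{prop}\label{Phi}
There is a graded homomorphism $\Phi_n:\B\to\mathscr{M}_n$ which kills $\one_k$ for $k>n$ and is given on generators starting at $k\leq n$ by
$$\one_k\mapsto\epsilon_k,\quad T_i\mapsto T_i\epsilon_k,\quad z_i\mapsto(qt)^{-1}Y_i\epsilon_k,\quad d_-\mapsto(q-1)\Sigma_k\epsilon_k,\quad d_+\mapsto q^k\tp\epsilon_k=\rho_{k+1}\epsilon_k\ \ (k<n).$$
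Moreover $\Phi_n(\varphi\one_k)=\rho_k\epsilon_k$ and $\Phi_n(y_i\one_k)=X_i\epsilon_k$.
\end{prop}

\begin{proof}
By (D2) and \eqref{sigma}, the images of $d_\pm$ lie in $\epsilon_{k\pm1}\sD_n^+\epsilon_k$ and satisfy \eqref{Bplus} and \eqref{Bminus}. Let $1\leq k\leq n$. Since $\Sigma_{k+1}$ commutes with $\rho_k$, \eqref{sigma} gives
$$d_+d_-\mapsto(q-1)\rho_k\Sigma_k\epsilon_k,\qquad d_-d_+\mapsto(q-1)\rho_k(\Sigma_k-1)\epsilon_k .$$
The second formula also holds for $k=n$, where both sides vanish. This gives the images of $\varphi$ and $y_i$.

The first relation in \eqref{Bphi} holds because $\rho_kT_{k-1}=q\rho_{k-1}$ and $\rho_{k-1}$ commutes with $\Sigma_k$. The second is trivial for $k=n$. For $k<n$ it follows from $T_1\rho_{k+1}^2=\rho_{k+1}^2T_k=q\rho_{k+1}\rho_k$, which is (D2) in rank $k+1$.

For \eqref{Bz}, put $\Gamma_k:=q^{n-k}T_k^{-1}\cdots T_{n-1}^{-1}T_{n-1}^{-1}\cdots T_k^{-1}$. We claim that
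$$q\Gamma_k\epsilon_k=(1+(q-1)\Sigma_k)\epsilon_k .$$
This is clear for $k=n$. For $k<n$ we have $\Gamma_k=qT_k^{-1}\Gamma_{k+1}T_k^{-1}$, and $T_k$ commutes with $\epsilon_{k+1}$. Descending induction and \eqref{sigma} give
$$q\Gamma_k\epsilon_k=qT_k^{-1}(1+(q-1)\Sigma_{k+1})T_k^{-1}\epsilon_k=\left(qT_k^{-2}+(q-1)T_k^{-1}(\Sigma_k-1)\right)\epsilon_k .$$
The claim follows, since $T_k^{-1}\Sigma_k\epsilon_k=\Sigma_k\epsilon_k$ and $qT_k^{-2}=1+(q-1)T_k^{-1}$. Thus $qd_+d_--d_-d_+$ maps to $q(q-1)\rho_k\Gamma_k\epsilon_k$. Finally,
$$Y_1\rho_k\Gamma_k=q^{n-1}Y_1\tp T_{n-1}^{-1}\cdots T_k^{-1}=q^{n-1}t\,\tp Y_nT_{n-1}^{-1}\cdots T_k^{-1}=t\rho_kY_k,$$
which proves \eqref{Bz}.
\end{proof}

So $\bigoplus_k\epsilon_kV$ is a $\B$ module for any $\sD_n^+$ module $V$. By \cite[Lemma 3.3]{BW}, $L_\bullet(V)$ is a submodule. For a compatible sequence, the maps $L_\bullet(V^{(n+1)})\to L_\bullet(V^{(n)})$ commute with all generators between the vertices $0,\ldots,n$ by \cite[Lemma 3.10]{BW}. They also commute with $d_-\one_{n+1}$, since this acts by a scalar on $L_{n+1}(V^{(n+1)})$ and $\Pi^{(n)}X_{n+1}=0$. Therefore $\fL_\bullet(C)$ is the stable-limit of the $\B$ modules $L_\bullet(V^{(n)})$.

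\subsection{The Kernel of $\Phi_n$}

For $n\geq-1$ let $J_n$ be the ideal of $\B$ generated by the $\one_m$ with $m>n$. For $m\geq1$ let $R_m$ be the subalgebra of $\one_m\B\one_m$ generated by $\one_m,\varphi$ and the $T_i,z_i$. Put $R_0:=\K\one_0$.

\begin{lem}\label{normal}
For all $k,l\geq0$ and $n\geq-1$,
$$\one_lJ_n\one_k=\sum_{m\geq\max(k,l,n+1)}d_-^{m-l}R_md_+^{m-k}.$$
\end{lem}

\begin{proof}
Let $N$ be the sum of the right sides over all $k,l$. It lies in $J_n$ and contains $\one_m$ for $m>n$, so it suffices to show that $N$ is an ideal. Relations \eqref{Bplus}, \eqref{Bminus} and \eqref{Bphi} give
$$d_+R_m\subset R_{m+1}d_+,\qquad R_md_-\subset d_-R_{m+1}.$$
Hence $N$ is stable under left multiplication by $d_-$ and by every $R_j$. Let $r\in R_m$ with $m>n$. Then $d_+rd_+^b\in N$, and for $a\geq1$
$$d_+\cdot d_-^ard_+^b=d_-\left(d_+\cdot d_-^{a-1}rd_+^b\right)+(q-1)\varphi\cdot d_-^{a-1}rd_+^b .$$
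Induction on $a$ shows that $N$ is a left ideal. The mirror argument, with induction on $b$, shows that it is a right ideal.
\end{proof}

\begin{lem}\label{top}
The map $\Phi_n$ induces an isomorphism $\one_n(\B/J_n)\one_n\cong\sD_n^+$.
\end{lem}

\begin{proof}
By Lemma \ref{normal} the left side is a quotient of $R_n$, so we may assume $n\geq1$. In this quotient $d_-d_+=0$, so $(q-1)\varphi=d_+d_-$. Relations \eqref{Bplus}, \eqref{Bminus} and \eqref{Bz} then give
$$z_{i+1}\varphi=\varphi z_i\quad(i<n),\qquad z_1\varphi=t\varphi z_n .$$
Using these and the relations of $\sA_n$, we can move every $z_i$ in a word to the right of every $\varphi$. So the elements $y^\alpha z^\beta T_w$ span. Their images $(qt)^{-|\beta|}X^\alpha Y^\beta T_w$ form a basis of $\sD_n^+$ by (D1).
\end{proof}

The next lemma is a variation on the usual proof that $V_\pol^{(n)}$ is faithful.

\begin{lem}\label{density}
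Let $V$ be a $\sD_n^+$ module which is torsion-free over $\K[X]$ and on which $\pi$ is invertible. Let $G=\fS_{(1^k,n-k)}$, let $0\neq v\in\epsilon_kV$, and let $0\neq h\in\sD_n^+\epsilon_k$. Then $h(gv)\neq0$ for some $g\in\K[X]^G$.
\end{lem}

\begin{proof}
By (D3), $V$ embeds in the $\K(X)\rtimes\widehat{\fS}_n$ module $\K(X)\otimes_{\K[X]}V$, and $u\epsilon_k=\epsilon_k$ for $u\in G$. So we may write $h=\sum_wf_ww\,\epsilon_k$, where $f_w\in\K(X)$ and $w$ runs over representatives of $\widehat{\fS}_n/G$. For $g\in\K[X]^G$ we get
$$h(gv)=\sum_ww(g)\,f_w\,w(v).$$
By Galois theory, the homomorphisms $g\mapsto w(g)$ from $\K[X]^G$ to $\K(X)$ are pairwise distinct. If the sum vanished for all $g$, then linear independence of characters would give $f_ww(v)=0$ for all $w$. Since $w(v)\neq0$, this would force $h=0$.
\end{proof}

\begin{thm}\label{structure}
Let $k,l\geq0$.
\begin{enumerate}
\item For $m\geq\max(k,l)$, identify $\sD_m^+$ with $\one_m(\B/J_m)\one_m$. Then $h\mapsto d_-^{m-l}hd_+^{m-k}$ is a linear isomorphism
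$$\epsilon_l\sD_m^+\epsilon'_{m-k}\longrightarrow\one_l(J_{m-1}/J_m)\one_k .$$
\item $\ker\Phi_n=J_n$ for all $n\geq0$.
\item $\Phi_n$ is injective on $\one_l\B\one_k$ in degrees at most $n-k$. Hence $\one_l\B\one_k$ is the stable-limit of the subspaces $\Phi_n(\one_l\B\one_k)\subset\epsilon_l\sD_n^+\epsilon_k$.
\item The space $\one_l\B\one_k$ has a basis consisting of the elements
$$d_-^{m-l}y^\alpha z^\beta T_wd_+^{m-k},\qquad m\geq\max(k,l).$$
Here $(\alpha,\beta,w)\in\mathbb{Z}_{\geq0}^m\times\mathbb{Z}_{\geq0}^m\times\fS_m$ runs over representatives of the orbits of $\fS_{(1^l,m-l)}\times\fS_{(m-k,1^k)}$, acting by $(u,u')(\alpha,\beta,w)=(u\alpha,u\beta,uwu'^{-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{Bminus} and \eqref{Bplus} we have $d_-^{m-l}T_i=d_-^{m-l}$ for $l<i<m$, and $T_id_+^{m-k}=d_+^{m-k}$ for $i<m-k$. Together with Lemma \ref{normal}, this shows that the map is surjective. By (D2) we have $\tp^{m-k}T_{k+i}=T_i\tp^{m-k}$ for $1\leq i<m-k$, so $\tp^{m-k}\epsilon_k=\epsilon'_{m-k}\tp^{m-k}$. Therefore, for $h\in\epsilon_l\sD_m^+\epsilon'_{m-k}$,
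$$\Phi_m(d_-^{m-l}hd_+^{m-k})=c\,\epsilon_lh\,\tp^{m-k}\epsilon_k=c\,h\,\tp^{m-k}$$
with a constant $c\neq0$. As $\tp$ is invertible in $\sD_m$, the map is injective. The same formula shows that $\Phi_m$ is injective on $J_{m-1}/J_m$.

(2) Clearly $J_n\subset\ker\Phi_n$. Let $b\in\one_l\B\one_k$ lie outside $J_n$, and choose $m\leq n$ with $b\in J_{m-1}\setminus J_m$. Then $m\geq\max(k,l)$ and $\Phi_m(b)\neq0$. By Lemma \ref{density} with $v=X_{[k]}$, the element $b$ acts nontrivially on $L_\bullet(V_\pol^{(m)})$. This $\B$ module is a quotient of $L_\bullet(V_\pol^{(n)})$, so $\Phi_n(b)\neq0$.

(3) By Lemma \ref{normal}, $\one_lJ_n\one_k$ vanishes in degrees at most $n-k$. Now apply (2).

(4) Let $\mathcal{O}$ be the local ring of $\mathbb{Q}[q,t]$ at $q=t=1$. Over $\mathcal{O}$, the algebra $\sD_m^+$ is bigraded by the degrees in $X$ and $Y$, and its components are free of finite rank. The idempotents are defined over $\mathcal{O}$, so the components of $\epsilon_l\sD_m^+\epsilon'_{m-k}$ are also free. By (D1), the elements $\epsilon_lX^\alpha Y^\beta T_w\epsilon'_{m-k}$ indexed by orbit representatives specialize to a basis at $q=t=1$. By Nakayama's lemma they are a basis. We conclude by (1), since the filtration of $\one_l\B\one_k$ by the $J_m$ is finite in each degree.
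\end{proof}

\subsection{Faithful Representations}

\begin{thm}\label{faithful}
Let $C$ be a compatible sequence with $\fL_0(C)\neq0$. Suppose that each $V^{(n)}$ is torsion-free over $\K[X]$ and that $\pi$ is invertible on it. Then $\fL_\bullet(C)$ is a faithful $\B$ module. In particular, the polynomial representation of $\B$ is faithful.
\end{thm}

\begin{proof}
Let $0\neq b\in\one_l\B\one_k$ and $0\neq(v_N)_N\in\fL_0(C)$. By Theorem \ref{structure} we can choose $n$ with $\Phi_n(b)\neq0$ and $v_n\neq0$. Lemma \ref{density} gives $g\in\K[X]^{\fS_{(1^k,n-k)}}$ with $\Phi_n(b)(gX_{[k]}v_n)\neq0$. Write $g$ as a polynomial in $X_1,\ldots,X_k$ and the power sums of $X_1,\ldots,X_n$. Let $g_N$ be the same expression with the power sums taken in $N$ variables. Then $(g_NX_{[k]}v_N)_{N\geq n}$ defines an element of $\fL_k(C)$ which is not killed by $b$.
\end{proof}

\begin{remark}
In \cite{GGS25} the $z_i$ are invertible. Parts (1)--(3) of Theorem \ref{structure} and Theorem \ref{faithful} also hold for that version of $\B$. One adjoins the $z_i^{-1}$ to $R_m$ and the $Y_i^{-1}$ to $\sD_m^+$, and the proofs are unchanged.
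\end{remark}

\section{$\B$ Modules From AHA}

\subsection{Smooth and Saturated Modules}

\begin{defn}
For a graded $\sA_\infty$ module $U$, let $U_k$ be the subspace fixed by all $T_i$ with $i>k$. It is stable under $\sA_k$. We call $U$ \textbf{\textit{smooth}} if $U=\bigcup_kU_k$.

Let $\F$ be the algebra generated by the $\one_k,T_i,z_i,d_+$, subject to those relations of $\B$ which do not involve $d_-$. A graded $\F$ module $A$ is \textbf{\textit{saturated}} if, for every $k$, we have $A_k(d)=0$ for $d<k$ and the following sequence is exact:
$$0\longrightarrow A_k\xrightarrow{\ d_+\ }A_{k+1}\xrightarrow{\ (T_1-1)d_+\ }A_{k+2}.$$
\end{defn}

We change generators in $\F$. At the vertex $k$ put
$$\vartheta_i:=\sigma_k^{-1}z_{k+1-i}\sigma_k,\qquad\iota:=\sigma_{k+1}^{-1}d_+\sigma_k=T_k^{-1}\cdots T_1^{-1}d_+ .$$
Conjugation by $\sigma_k$ exchanges $T_i$ and $T_{k-i}$. So the relations of $\F$ say exactly that $T_i,\vartheta_i$ satisfy the relations of $T_i,\theta_i\in\sA_k$, that $\iota$ commutes with them, and that $T_{k+1}\iota^2\one_k=\iota^2\one_k$. Consequently a graded $\sA_\infty$ module $U$ gives a graded $\F$ module
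$$A(U):=\bigoplus_kU_k .$$
Here degrees in $U_k$ are raised by $k$, the element $\vartheta_i$ acts as $\theta_i$, and $\iota$ is the inclusion.

\begin{lem}\label{sat}
\begin{enumerate}
\item The module $A(U)$ is saturated, and every saturated module is $A(U)$ for a smooth $U$. If $U$ is smooth, then $\Hom_{\sA_\infty}(U,U')=\Hom_\F(A(U),A(U'))$ for every $U'$.
\item Let $C$ be compatible, with $X_1$ injective on each $V^{(n)}$. Then the maps $X_{[k]}:\widetilde V_k\to\fL_k(C)$ form an isomorphism of $\F$ modules $A(\widetilde V)\cong\fL_\bullet(C)$.
\item The module $\F\one_k$, with its generator placed in any degree $d\geq k$, is saturated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the new generators, exactness says that $\iota$ identifies $A_k$ with $\{a\in A_{k+1}:T_{k+1}\iota a=\iota a\}$. This holds for $A(U)$. Conversely, for a saturated $A$ let $U$ be the direct limit of the $A_k$ along $\iota$. Then $A_k\subset U_k$. An element of $U_k\cap A_{j+1}$ with $j\geq k$ lies in $A_j$, so $U_k=A_k$. The statement on morphisms follows by passing to the union of the $U_k$.

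(2) All $X_i$ are injective on $V^{(n)}$, so the maps are bijective. They intertwine the $T_i$. They intertwine $\iota$, because $d_+=T_1\cdots T_kX_{k+1}$ on $L_k$. Put $\gamma:=T_1\cdots T_{k-1}$, so that $\vartheta_k=\gamma^{-1}z_1\gamma$. By \eqref{move} and (D2),
$$Y_1X_{[k]}=q^n\pi T_{n-1}^{-1}\cdots T_k^{-1}X_{[k]}\gamma^{-1}=q^kt\,X_{[k]}\,\pi T_{n-1}\cdots T_k\gamma^{-1}=qt\,X_{[k]}\,\gamma\theta_k\gamma^{-1}.$$
Hence $\vartheta_kX_{[k]}=X_{[k]}\theta_k$. The same then holds for every $\vartheta_i$, by the relations with the $T_i$.

(3) Let $U=\sA_\infty u$ be generated by a vector $u$ of degree $d-k$, subject only to $T_iu=u$ for $i>k$. It has the basis $\theta^\beta T_wu$, where $w$ runs over finitary permutations which are increasing on $\{k+1,k+2,\ldots\}$. For $j\geq k$ the space $\one_j\F\one_k=\sA_j\iota^{j-k}$ is a quotient of $\sA_j\epsilon_k$, and it maps onto $\sA_ju\cong\sA_j\epsilon_k$. So it suffices to show that $U_j=\sA_ju$ for $j\geq k$ and $U_j=0$ for $j<k$.

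Suppose $N\geq\max(k,1)$ and $v=\sum_{w\in\fS_N}f_w(\theta_1,\ldots,\theta_N)T_wu$ is fixed by $T_N$. If $N\in w(\{1,\ldots,k\})$, then $T_{s_Nw}u$ has coefficient $s_N(f_w)$ in $T_Nv$ and coefficient $0$ in $v$. So $f_w=0$ for these $w$, and $v=0$ if $N=k$. The remaining $w$ lie in $\fS_{N-1}$, and $T_N$ fixes $T_wu$. Thus $f_w$ is fixed by the Demazure-Lusztig operator in $\theta_N,\theta_{N+1}$. It is therefore symmetric in these variables, and so it does not involve $\theta_N$. Hence $v\in\sA_{N-1}u$, and descending induction on $N$ finishes the proof.
\end{proof}

\subsection{The Equivalence}

\begin{prop}\label{induced}
For every pre-compatible sequence $C$, the maps $u\mapsto X_{[k]}\otimes u$ on $\widetilde U_k$ induce an isomorphism
$$\eta:\B\otimes_\F A(\widetilde U)\longrightarrow\fL_\bullet(\Ind(C)).$$
The space $\fL_k(\Ind(C))$ has a filtration, finite in each degree, with successive quotients $\epsilon_kZ_m$ for $m\geq k$, where
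$$Z_m:=X_{[m]}\K[X_1,\ldots,X_m]\otimes\widetilde U_m .$$
\end{prop}

\begin{proof}
For both $\Ind(C)$ and $\Ind(\widetilde U)$, the space $\widetilde V$ consists of the formal sums $\sum_\alpha X^\alpha\otimes u_\alpha$ of bounded degree, with $u_\alpha\in\widetilde U$. By Lemma \ref{sat}(2), the map $\eta$ is well defined, and we may assume that $V^{(n)}=\K[X_1,\ldots,X_n]\otimes\widetilde U$ for all $n\geq0$.

Write $M$ for the source of $\eta$, and fix $k$. For $m\geq k$ put
$$G_m:=d_-^{m-k}M_m\subset M_k,\qquad G'_m:=\ker\left(\fL_k\to L_k(V^{(m-1)})\right),$$
where $G'_k=\fL_k$. Since $L_m(V^{(m-1)})=0$, we have $\eta(G_m)\subset G'_m$. Thus we get maps
$$G_m/G_{m+1}\longrightarrow G'_m/G'_{m+1}\hookrightarrow V^{(m)}.$$

We first show that the composite is injective with image $\epsilon_kZ_m$. By Lemmas \ref{normal} and \ref{top}, the space $M_m/d_-M_{m+1}$ is spanned by the elements $y^\alpha\otimes u$ with $u\in\widetilde U_m$. These map to $X^\alpha X_{[m]}\otimes u\in V^{(m)}$, so $M_m/d_-M_{m+1}\cong Z_m$ as $\sH_m$ modules. Since $d_-^{m-k}=d_-^{m-k}\epsilon_k$, the operator $d_-^{m-k}$ maps $\epsilon_kZ_m$ onto $G_m/G_{m+1}$. On $L_m(V^{(m)})$ the same operator is a nonzero multiple of $\epsilon_k$. The claim follows.

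Next we show that the image $v_m\in V^{(m)}$ of any $v\in G'_m$ lies in $\epsilon_kZ_m$. It is fixed by $\epsilon_k$ and divisible by $X_{[k]}$. If $m>k$, it is divisible by $X_m$. Since $T_jv_m=v_m$ and $T_jX_{j+1}=qX_jT_j^{-1}$ for $k<j<m$, it is then divisible by each $X_j$, and hence by $X_{[m]}$. For $i>m$, the operator $T_i$ fixes $v$, commutes with $X_1,\ldots,X_m$, and preserves the terms involving some $X_j$ with $j>m$. So it fixes the coefficients of $v_m$, which therefore lie in $\widetilde U_m$.

Thus $\eta$ is bijective on the successive quotients. Both $G_m$ and $Z_m$ vanish in degrees less than $m$, and $\bigcap_mG'_m=0$. So both filtrations are finite in each degree, and $\eta$ is bijective.
\end{proof}

Let $\mathfrak{C}^{\mathrm{sm}}$ be the full subcategory of $\mathfrak{C}$ on the sequences $\Ind(U)$ with $U$ smooth.

\begin{thm}[Main Theorem]\label{main}
\begin{enumerate}
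\item The functor $\fL_\bullet$ restricts to an equivalence from $\mathfrak{C}^{\mathrm{sm}}$ to the full subcategory of graded $\B$ modules of the form $\B\otimes_\F A$ with $A$ saturated. This subcategory contains $\fL_\bullet(\Ind(C))$ for every pre-compatible $C$. It also contains all direct sums of modules $\B\one_k$ generated in degrees $d\geq k$.
\item A graded $\B$ module $M$ is the cokernel of $\fL_\bullet(\phi)$ for some morphism $\phi$ in $\mathfrak{C}$ if and only if $M_k(d)=0$ whenever $d<k$. In that case $\phi$ can be chosen in $\mathfrak{C}^{\mathrm{sm}}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $U$ be smooth, and let $C'=(V'^{(n)},\Pi'^{(n)})$ be compatible with $X_1$ injective. A morphism $\Ind(U)\to C'$ is the same as a family of $\sA_n$ module maps $f_n:U\to V'^{(n)}$ with $\Pi'^{(n)}f_{n+1}=f_n$. By Lemma \ref{sat} and Proposition \ref{induced},
$$\Hom_{\mathfrak{C}}(\Ind(U),C')=\Hom_{\sA_\infty}(U,\widetilde V')=\Hom_\F(A(U),\fL_\bullet(C'))=\Hom_{\B}(\fL_\bullet(\Ind(U)),\fL_\bullet(C')).$$
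This bijection is $\phi\mapsto\fL_\bullet(\phi)$, as one sees on the generators $X_{[k]}\otimes u$. So the restriction is fully faithful. Its essential image is as stated by Lemma \ref{sat}(1) and Proposition \ref{induced}. The last assertion follows from Lemma \ref{sat}(3), since direct sums of saturated modules are saturated.

(2) The condition is necessary because $L_k(V)\subset X_{[k]}V$. Conversely, a module $M$ satisfying it is a quotient of a direct sum $P$ as in (1). The kernel of $P\to M$ also satisfies the condition, so there is a presentation $P'\to P\to M\to0$ by two such sums. By (1), the map $P'\to P$ is of the form $\fL_\bullet(\phi)$.
\end{proof}

\begin{remark}
Some restriction on the sequences is needed in (1). Let $U=\K$ with $T_i=-q$ and $\theta_i=q^{1-i}$. Then $\Ind(U)\neq0$, but $A(U)=0$, and so $\fL_\bullet(\Ind(U))=0$.
\end{remark}

\section{Calibrated Representations}

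\subsection{$\Delta$-Operators}

Put $P_m^{(n)}:=\theta_1^m+\cdots+\theta_n^m$. This element is central in $\sA_n$, so it equals $q^{-m}(Y_1^m+\cdots+Y_n^m)$.

\begin{defn}
A \textbf{\textit{normalization}} of a compatible sequence $C$ consists, for each $n$, of commuting graded $\sD_n^+$ module endomorphisms $c_1^{(n)},c_2^{(n)},\ldots$ of $V^{(n)}$ such that
$$\Pi^{(n)}\left(c_m^{(n+1)}-\theta_{n+1}^m\right)=c_m^{(n)}\Pi^{(n)}.$$
\end{defn}

\begin{lem}\label{last}
If $C$ is pre-compatible, then in $\Ind(C)$ we have $\Pi^{(n)}\theta_{n+1}^m(X^\alpha\otimes u)=\Pi^{(n)}(X^\alpha\otimes\theta_{n+1}^mu)$.
\end{lem}

\begin{proof}
Let $I:=X_{n+1}\sD_{n+1}^+$. It suffices to show that $\theta_{n+1}I\subset I$ and that $[\theta_{n+1},X_i]\in I$ for $i\leq n$. Recall that $\theta_{n+1}=q^nT_n^{-1}\cdots T_1^{-1}\pi$. By (D2) and \eqref{move},
$$\theta_{n+1}X_{n+1}=tX_{n+1}T_n\cdots T_1\pi\in I.$$
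From $\pi X_n=X_{n+1}\pi$ and $T_n^{-1}X_{n+1}=X_nT_n^{-1}+(1-q^{-1})X_{n+1}$ we get $[\theta_{n+1},X_n]\in I$. For $i<n$, use $X_i=q^{-1}T_iX_{i+1}T_i$ and the fact that $T_i$ commutes with $\theta_{n+1}$ and $X_{n+1}$.
\end{proof}

\begin{prop}\label{delta}
A normalization of $C$ makes $\fL_\bullet(C)$ a $\Bx$ module, with $\Delta_{p_m}$ acting in rank $n$ by
$$\frac{P_m^{(n)}-c_m^{(n)}}{t^m-1}.$$
If $C$ is pre-compatible, then $\Ind(C)$ has a normalization which is natural in $C$.
\end{prop}

\begin{proof}
For $j<n$ we have $\tp X_{[j]}=q^{-j}X_{[j+1]}T_1\cdots T_jT_{j+1}^{-1}\cdots T_{n-1}^{-1}$. Hence $L_k(V)=\epsilon_k\tp^kV$, and by (D2) this space is stable under $P_m^{(n)}$. Being central in $\sA_n$, the element $P_m^{(n)}$ commutes with $T_i$, $z_i$ and $d_-$. Again by (D2),
$$[P_m^{(n)},\tp]=q^{-m}(1-t^{-m})Y_1^m\tp=(t^m-1)\left((qt)^{-1}Y_1\right)^m\tp .$$
So the stated operators, which commute with each other, make $L_\bullet(V^{(n)})$ a $\Bx$ module. Since $\Pi^{(n)}P_m^{(n+1)}=P_m^{(n)}\Pi^{(n)}+\Pi^{(n)}\theta_{n+1}^m$, they commute with the $\Pi^{(n)}$ and pass to the limit.

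If $C$ is pre-compatible, then $P_m^{(n)}$ is an $\sA_n$ module endomorphism of $U^{(n)}$. Let $c_m^{(n)}(X^\alpha\otimes u):=X^\alpha\otimes P_m^{(n)}u$ be the induced endomorphism. This is a normalization by Lemma \ref{last}.
\end{proof}

Some hypothesis on $C$ is needed for an extended action to exist.

\begin{prop}\label{counter}
There is a compatible sequence $C$ such that the action of $\B$ on $\fL_\bullet(C)$ does not extend to $\Bx$.
\end{prop}

\begin{proof}
Let $U=\K[\theta_1,\theta_2,\ldots]u$ be the module in the proof of Lemma \ref{sat}(3) for $k=d=0$. The terms of $\Ind(U)$ are $V^{(n)}=\sD_n^+\epsilon_0\otimes\K[\theta_{n+1},\theta_{n+2},\ldots]$. Consider the submodules
$$N^{(n)}:=\sD_n^+(X_1+\cdots+X_n)\epsilon_0\otimes\K[\theta_{n+1},\theta_{n+2},\ldots].$$
The space $N^{(n+1)}$ is spanned by the vectors $X^\alpha\theta^\beta(X_1+\cdots+X_{n+1})\otimes f(\theta_{n+2},\ldots)u$. So $\Pi^{(n)}N^{(n+1)}\subset N^{(n)}$ by Lemma \ref{last}, and the quotients $V^{(n)}/N^{(n)}$ form a compatible sequence $C$. The degree $0$ part of $\fL_0(C)$ is $U_0=\K u$.

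Put $e_r:=d_-z_1^rd_+\one_0$. By \eqref{move}, $\Phi_n(e_0)=(q-1)(X_1+\cdots+X_n)\epsilon_0$, so $e_0u=0$. If $\Delta_{p_1}$ acted, we would have
$$e_1u=[\Delta_{p_1},e_0]u=-e_0\Delta_{p_1}u .$$
The degree $1$ part of the right side lies in $e_0\K u=0$. Hence $e_1u=0$.

In rank $2$ this says that $\epsilon_0Y_1X_1\epsilon_0=h(X_1+X_2)\epsilon_0$ for some $h\in\sD_2^+$. We may replace $h$ by the component of $\epsilon_0h\epsilon_0$ of degree $0$ in $X$ and degree $1$ in $Y$, which is a multiple of $(Y_1+Y_2)\epsilon_0$. Then $\epsilon_0Y_1X_1\epsilon_0$ is a multiple of $(Y_1+Y_2)(X_1+X_2)\epsilon_0$. This is impossible, because the two elements specialize to linearly independent ones at $q=t=1$.
\end{proof}

\subsection{A Criterion}

\begin{thm}\label{criterion}
Let $C$ be a compatible sequence such that
\begin{itemize}
\item[(a)] $\Pi^{(n)}\theta_{n+1}=a_n\Pi^{(n)}$ for some scalars $a_n$,
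\item[(b)] each $V^{(n)}$ has a basis of $Y$-weight vectors with pairwise distinct weights in $(\K^\times)^n$,
\item[(c)] each $\fL_k(C)(d)$ is finite-dimensional.
\end{itemize}
Then $\fL_\bullet(C)$ extends to a calibrated $\Bx$ module.
\end{thm}

\begin{proof}
By (a), the scalars $c_m^{(n)}:=a_{n_0}^m+\cdots+a_{n-1}^m$ form a normalization, so Proposition \ref{delta} applies. By (c), any finite sum of homogeneous components of $\fL_k(C)$ embeds in $L_k(V^{(n)})$ for large $n$, compatibly with the $z_i$ and the $\Delta_{p_m}$. It therefore suffices to show that each $L_\bullet(V^{(n)})$ is calibrated.

By (b), the operators $Y_1,\ldots,Y_k$ and $P_m^{(n)}$ are simultaneously diagonalizable on $V^{(n)}$, and hence on $L_k(V^{(n)})$. The eigenvalues of the $Y_i$ are nonzero. Let $N\subset V^{(n)}$ be a joint eigenspace. We must show that $\dim\epsilon_kN\leq1$.

The eigenvalues determine the last $n-k$ entries of a weight of $N$ up to order, so $N$ is finite-dimensional. It is a module over the affine Hecke algebra $\sA'$ generated by the $T_i,Y_i$ with $i>k$. The algebra $Z$ of symmetric polynomials in $Y_{k+1},\ldots,Y_n$ acts on $N$ by a character. We have $\epsilon_k\sA'\epsilon_k=Z\epsilon_k$, since the $T$-invariants in the polynomial representation $\sA'\epsilon_k$ are the symmetric polynomials. Now $S\mapsto\epsilon_kS$ is a bijection from the simple $\sA'$ modules not killed by $\epsilon_k$ to the simple $Z$ modules. Hence all composition factors $S$ of $N$ with $\epsilon_kS\neq0$ are isomorphic, and they satisfy $\dim\epsilon_kS=1$. By (b), no composition factor of $N$ is repeated. Thus $\dim\epsilon_kN\leq1$.
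\end{proof}

\subsection{The Murnaghan-Type Case}

We recall the sequence $C_\lambda$ of \cite[Section 4]{BW}. For $n\geq|\lambda|+\lambda_1$ put $\lambda^{(n)}:=(n-|\lambda|,\lambda)$. Let $U_\lambda^{(n)}$ be the irreducible $\sH_n$ module of shape $\lambda^{(n)}$, placed in degree $0$, with $\theta_1=1$. It has a basis $e_\tau$ indexed by standard tableaux, and $\theta_ie_\tau=q^{c_\tau(i)}e_\tau$, where $c_\tau(i)$ is the content of the box containing $i$. The map $\kappa^{(n)}$ deletes the entry $n+1$ if it lies in the first row, and kills $e_\tau$ otherwise. By \cite[Theorem 4.5]{BW} and its proof, $C_\lambda$ is pre-compatible and $\fL_0(\Ind(C_\lambda))\neq0$.

\begin{thm}\label{murnaghan}
For every partition $\lambda$, the module $\fL_\bullet(\Ind(C_\lambda))$ extends to a calibrated $\Bx$ module. It is faithful as a $\B$ module.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{criterion}.

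(a) If $\kappa^{(n)}e_\tau\neq0$, then $c_\tau(n+1)=n-|\lambda|$. By Lemma \ref{last} we may take $a_n=q^{n-|\lambda|}$.

(b) This is known \cite{DL,BWmurn}, and we recall the argument. The $Y_i$ are conjugate to the elements $q\theta_{n+1-i}$. So $U_\lambda^{(n)}$ has a $Y$-weight basis with distinct weights $\zeta$, whose entries are powers of $q$. The algebra generated by $\tp$ and the $T_i$ has the basis $T_w$, indexed by $w=(\alpha,u)\in\mathbb{Z}_{\geq0}^n\rtimes\fS_n$. By (D2) and induction on length,
$$Y_iT_w-t^{\alpha_i}T_wY_{u^{-1}(i)}\in\sum_{\ell(w')<\ell(w)}\ \sum_j\K\,T_{w'}Y_j .$$
Now $V^{(n)}=\bigoplus_wT_w\otimes U_\lambda^{(n)}$, where for each $\alpha$ we take the shortest $w=(\alpha,u)$. Thus the $Y_i$ act triangularly on each homogeneous component, with diagonal weights $(t^{\alpha_i}\zeta_{u^{-1}(i)})_i$. The powers of $t$ in such a weight determine $\alpha$, hence $u$, and hence $\zeta$. So these weights are pairwise distinct, and (b) follows.

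(c) By the Pieri rule, the $\sH_m$ module $\epsilon_mU_\lambda^{(n)}$ contains each irreducible module at most once. So its dimension is at most $m!$ for every $n$, and therefore $\dim\widetilde U_m\leq m!$. Proposition \ref{induced} now shows that $\fL_k(\Ind(C_\lambda))(d)$ is finite-dimensional.

Finally, each $V^{(n)}$ is free over $\K[X]$, and $\pi$ is invertible on it by (b). Faithfulness follows from Theorem \ref{faithful}.
\end{proof}

\begin{thebibliography}{GGS25}

\bibitem[BW24a]{BW} M. Bechtloff Weising, \textit{Double Dyck path algebra representations from DAHA}, arXiv:2402.02843.

\bibitem[BW24b]{BWdelta} M. Bechtloff Weising, \textit{Delta operators on almost symmetric functions}, arXiv:2405.09846.

\bibitem[BW26]{BWmurn} M. Bechtloff Weising, \textit{Murnaghan-type representations for the positive elliptic Hall algebra}, SIGMA 22 (2026), 076.

\bibitem[Br23]{Br} J. Brundan, \textit{Graded triangular bases}, preprint, 2023.

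\bibitem[CGM20]{CGM} E. Carlsson, E. Gorsky, and A. Mellit, \textit{The $\mathbb{A}_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. 376 (2020), 1303--1336.

\bibitem[CM18]{CM} E. Carlsson and A. Mellit, \textit{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018), 661--697.

\bibitem[Ch05]{Ch} I. Cherednik, \textit{Double Affine Hecke Algebras}, London Math. Soc. Lecture Note Series 319, Cambridge University Press, 2005.

\bibitem[DL12]{DL} C. Dunkl and J.-G. Luque, \textit{Vector valued Macdonald polynomials}, S\'em. Lothar. Combin. 66 (2012).

\bibitem[GGS23]{GGS23} N. Gonz\'alez, E. Gorsky, and J. Simental, \textit{Calibrated representations of the double Dyck path algebra}, arXiv:2311.17653.

\bibitem[GGS25]{GGS25} N. Gonz\'alez, E. Gorsky, and J. Simental, \textit{The elliptic Hall algebra and the double Dyck path algebra}, arXiv:2502.16113.

\bibitem[IW22]{IW22} B. Ion and D. Wu, \textit{The stable limit DAHA and the double Dyck path algebra}, J. Inst. Math. Jussieu (2022), arXiv:2011.12189.

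\bibitem[IW25]{IW25} B. Ion and D. Wu, \textit{The stable limit DAHA: the structure of the standard representation}, arXiv:2504.03113.

\bibitem[No24]{No} C. Novarini, \textit{DAHA and Dyck path algebras}, doctoral thesis, University of Vienna, 2024.

\bibitem[SS16]{SS} S. Sam and A. Snowden, \textit{GL-equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. 368 (2016), 1097--1158.

\bibitem[SV13]{SV} O. Schiffmann and E. Vasserot, \textit{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$}, Duke Math. J. 162 (2013), 279--366.

\end{thebibliography}

\end{document}
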